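\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\tH}{\tilde H}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Normal forms from tame estimates]{Normal forms for semilinear quantum
harmonic oscillators from tame estimates alone}
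\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gr\'ebert, Imekraz and Paturel on
Birkhoff normal forms and almost global existence for
\[
i\psi_t=(-\Delta+|x|^2+M)\psi+\partial_2g(\psi,\bar\psi),\qquad x\in\R^d,
\]
with a generic Hermite multiplier $M$. We show that the ordinary tame
inequality passes from a polynomial to the solution of its homological
equation, small divisors included. As a result, the proof needs no estimate on
Hermite functions or on their products, and it is the same in every dimension.
The abstract normal form theorem is obtained under weaker hypotheses.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This note gives a new proof of the normal form theorem of Gr\'ebert, Imekraz
and Paturel \cite{GIP}, and of the stability result that it implies for the
Cauchy problem
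\begin{equation}\label{nls}
i\psi_t=(T+M)\psi+\partial_2g(\psi,\bar\psi),\qquad \psi|_{t=0}=\psi_0,
\end{equation}
where $T=-\Delta+|x|^2$ acts on $\R^d$, $d\ge1$. The function
$G(\zeta)=g(\zeta,\bar\zeta)$ is real and smooth near $0\in\C\simeq\R^2$, and
$G(\zeta)=O(|\zeta|^3)$. As usual, $\partial_2g(\zeta,\bar\zeta)$ stands for
$\partial_{\bar\zeta}G(\zeta)$, so that \eqref{nls} is Hamiltonian.

The distinct eigenvalues of $T$ are $\lambda_n=2n+d-2$, $n\ge1$. The Hermite
multiplier $M$ acts on the $n$-th eigenspace as multiplication by a real
number $m_n$.\footnote{For $d\ge2$, \cite{GIP} labels eigenspaces by their
eigenvalue, which amounts to replacing $m_n$ by $m_{\lambda_n}$. The proof of
Proposition \ref{generic} covers both labellings.} Given $k\ge1$, the sequence
$m=(m_n)$ is drawn from
\[
\mathcal W_k=\prod_{n\ge1}\Big[-\frac1{2n^k},\frac1{2n^k}\Big],
\]
equipped with the product of the uniform probability measures. We write
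$\tH^s$ for the domain of $T^{s/2}$ and set
$\norm{\psi}_{\tH^s}=\norm{T^{s/2}\psi}_{L^2}$.

\begin{theorem}\label{main}
For each $k\ge1$ there is a set $F_k\subset\mathcal W_k$ of probability one
with the following property. Let $m\in F_k$, let $g$ be as above and let
$r\ge1$ be an integer. If $s$ is large enough, there is $\e_0>0$ such that,
whenever $\norm{\psi_0}_{\tH^s}\le\e<\e_0$, problem \eqref{nls} has a unique
solution\footnote{The class is written $C^1(I,\tH^s)$ in \cite{GIP}. This has
to be read as a statement about $e^{it(T+M)}\psi$, for which it follows from
the present one. For $\psi$ itself and $g=0$, it would force
$\psi_0\in\tH^{s+2}$.}
\[
\psi\in C^0(I,\tH^s)\cap C^1(I,\tH^{s-2}),\qquad I=[-\e^{-r},\e^{-r}],
\]
and $\norm{\psi(t)}_{\tH^s}\le2\e$ for all $t\in I$.
\end{theorem}

This is \cite[Theorem 1.1]{GIP}. It is deduced there from the main theorem of
that paper, an abstract Birkhoff normal form \cite[Theorem 2.23]{GIP}. We prove
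both. Our Theorem \ref{birk} contains the abstract result and its
multidimensional version, as explained in Remark \ref{contains}.

\medskip

Normal forms of arbitrary order for semilinear PDEs go back to Bourgain
\cite{Bo}, Bambusi \cite{Bam} and Bambusi--Gr\'ebert \cite{BG}. The method
requires a class of polynomials with regular vector fields that is stable under
two operations: the Poisson bracket, and the division of each coefficient by a
small divisor $\Omega$. The second operation is usually handled by defining the
class through the size of the coefficients, or of spectral blocks. This leads to
the tame modulus condition of \cite{BG}, to the multilinear estimates of
\cite{BDGS,Gre}, and to the more recent classes of \cite{LX,BBGI}. One must then
estimate integrals of products of eigenfunctions, and carry these estimates
through the brackets.

For Hermite functions this is delicate. The bound obtained in \cite{GIP} comes
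from iterated commutators and from the $L^\infty$ decay of the Hermite
functions, and it controls the vector field only with a loss of derivatives. The
loss is recovered with a second class of polynomials and a reinforced
non-resonance condition. The vector field and bracket estimates for the two
classes make up most of that proof.

\medskip

Let us describe our approach. We only ask that a polynomial $Q$ of degree $p+1$
satisfy the usual tame inequality
\[
\norm{X_Q(z)}_s\le C_s\norm z_s\norm z_\sigma^{p-1}\qquad(s\ge\sigma)
\]
for some $\sigma$. For \eqref{nls} this is Moser's product estimate, and
stability under brackets is the chain rule. The point is that the class is also
stable under division by $\Omega$ (Lemma \ref{homo}). Indeed, consider the part
of $X_Q$ in which the second largest input frequency is of order $K$. There the
non-zero divisors are at least $cK^{-\delta}$, so the division is an average
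along the linear flow against a kernel of $L^1$ norm $O(K^\delta)$. The linear
flow is isometric, hence the division costs only this factor. On the same part,
the tame inequality gains $K^{-\delta-1}$ once $\sigma$ is replaced by
$\sigma+\delta+1$. It remains to sum over dyadic $K$.

Both ingredients are known separately. The gain provided by two high inputs is
the basic observation of \cite{Bam,BG}, and paying for small divisors by raising
a low regularity index is familiar from \cite{BDGS,GIP,LX}. The bound on the
average is Bohr's inequality for functions with a spectral gap \cite{Bohr}; the
kernel argument was used for operator equations by Bhatia, Davis and McIntosh
\cite{BDM}. The closest work known to us is that of Sun, Li and Dong
\cite[Lemma 3.1]{SLD}. They solve a homological equation with the same kernels
as ours, at a single scale, in order to remove the monomials with
$|\Omega|\ge2$. They then treat the small divisors, under a weaker non-resonance
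condition, through the multilinear estimates of \cite{BBGI}. Our contribution is
to average at every scale and to sum by tameness, which makes estimates on
coefficients unnecessary.

\medskip

Section \ref{sec:nf} contains the abstract theorem, and Section \ref{sec:dyn}
applies it to \eqref{nls}. Apart from textbook analysis, we use without proof
only the three classical facts on Sobolev spaces stated before Lemma \ref{Ptame}.

\section{The Birkhoff normal form}\label{sec:nf}

\subsection{The abstract model}

Let $\cN$ be a countable set of modes. Each $j\in\cN$ has a \emph{level}
$|j|\in\{1,2,\dots\}$, and each level contains finitely many modes. The
\emph{simple case} is $\cN=\{1,2,\dots\}$ with $|j|=j$. Let
$\cZ=\cN\sqcup(-\cN)$ consist of two copies of $\cN$, with $|-j|=|j|$. For
$s\ge0$ put
\[
\cP_s(\C)=\Big\{z\in\C^{\cZ}:\ \norm z_s^2=\sum_{j\in\cZ}|j|^{2s}|z_j|^2<\infty\Big\},
\qquad
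\cP_s(\R)=\{z\in\cP_s(\C):\ z_{-j}=\bar z_j\}.
\]
In this section $\cP_s$ denotes either of these two spaces, the choice being
made once and for all.\footnote{On $\cP_s(\C)$ we take smooth to mean
holomorphic. One may also allow functions that are smooth in the real sense and
whose Taylor series at $0$ involves $z$ only, with $dF$ replaced by its
$\C$-linear part. The proofs still apply, because all our changes of variables
are holomorphic.} The symplectic form, Hamiltonian vector fields and Poisson
brackets are defined by
\[
\varpi(u,v)=i\sum_{j\in\cN}(u_jv_{-j}-u_{-j}v_j),\qquad
\varpi(X_F,\cdot)=dF,\qquad \{F,F'\}=dF(X_{F'}).
\]
Thus $(X_F)_{\mp j}=\pm i\,\partial F/\partial z_{\pm j}$ for $j\in\cN$. A map
is \emph{canonical} if it preserves $\varpi$. We write $F\in\cH^s$ if $F$ is
real at real points and if, on a neighborhood of $0$ in $\cP_s$, the function
$F$ is smooth and $X_F$ is smooth with values in $\cP_s$. The homogeneous Taylor
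polynomials of $F$ at $0$ then belong to $\cH^s$ too, since their vector fields
are the Taylor polynomials of $X_F$.

Let $(\omega_n)_{n\ge1}$ be real numbers with $|\omega_n|\le Cn^{\bar d}$ for
some $\bar d\ge0$, and set $\omega_{\pm j}=\pm\omega_{|j|}$ for $j\in\cN$. The
unperturbed Hamiltonian is
\[
H_0=\sum_{n\ge1}\omega_nJ_n,\qquad J_n(z)=\sum_{j\in\cN,\ |j|=n}z_jz_{-j}.
\]
It is a continuous quadratic form on $\cP_s$ for $s\ge\bar d/2$. Its flow
$U_tz=(e^{-it\omega_j}z_j)_{j\in\cZ}$ is an isometry of every $\cP_s$. In the
simple case the $J_n$ are the actions.

For $j=(j_0,\dots,j_p)\in\cZ^{p+1}$, $p\ge2$, let $\mu(j)$ be the third largest
of the levels $|j_0|,\dots,|j_p|$, and let
\[
\Omega(j)=\omega_{j_0}+\dots+\omega_{j_p}.
\]
We call $j$ \emph{paired} if, at each level, it has as many entries in $\cN$ as
in $-\cN$. In that case $\Omega(j)=0$.

\begin{definition}\label{NR}
The sequence $\omega$ is \emph{non-resonant} if for each $p\ge2$ there are
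$\gamma,\delta>0$ such that $|\Omega(j)|\ge\gamma\mu(j)^{-\delta}$ for every
$j\in\cZ^{p+1}$ that is not paired.
\end{definition}

Below, $K$ ranges over $\{1,2,4,\dots\}$, and $\Pi_K$ is the projection onto the
coordinates of level less than $K$. Constants may depend on $s$ and on the
Hamiltonians considered, but never on $z$ or $K$.

\subsection{Tame polynomials}

A \emph{polynomial} of degree $p+1\ge3$ will mean a homogeneous formal sum
\[
Q(z)=\sum_{j\in\cZ^{p+1}}a_jz_{j_0}\cdots z_{j_p},
\]
whose coefficients are symmetric and satisfy the reality condition
$a_{-j}=\bar a_j$. When $z$ has finite support, this sum is finite, and so is
each component of the vector field:
\begin{equation}\label{XQ}
X_Q(z)_{-j_0}=\pm i(p+1)\sum_{j_1,\dots,j_p}a_jz_{j_1}\cdots z_{j_p},
\qquad j_0\in\pm\cN.
\end{equation}
We call $j_1,\dots,j_p$ the \emph{inputs} of a term of \eqref{XQ}. We denote by
$\tilde X_Q$ the symmetric $p$-linear map such that
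$\tilde X_Q(z,\dots,z)=X_Q(z)$.

\begin{definition}\label{deftame}
The polynomial $Q$ is \emph{tame}, with index $\sigma\ge0$, if for each
$s\ge\sigma$ and all finitely supported $z\in\cP_s$,
\begin{equation}\label{tame}
\norm{X_Q(z)}_s\le C_s\norm z_s\norm z_\sigma^{p-1}.
\end{equation}
A \emph{tame Hamiltonian} is a function that belongs to $\cH^s$ for all large
$s$, and whose Taylor series at $0$ consists of tame polynomials of degree at
least $3$. Their indices may depend on the degree.
\end{definition}

\begin{definition}
A polynomial, or a finite sum of polynomials, is in \emph{normal form} if only
paired multi-indices occur in it.
\end{definition}

A normal form is invariant under the flow of each $J_n$, so it Poisson commutes
with every $J_n$. In the simple case it is a function of the actions.

\begin{proposition}\label{basic}
\leavevmode
\begin{itemize}
\item[(i)] If $Q$ is tame with index $\sigma$, then for $s\ge\sigma$ it extends
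to an element of $\cH^s$, and
\begin{equation}\label{multi}
\norm{\tilde X_Q(u_1,\dots,u_p)}_s\le
C\sum_{a=1}^p\norm{u_a}_s\prod_{b\ne a}\norm{u_b}_\sigma .
\end{equation}
\item[(ii)] The Poisson bracket of two tame polynomials is tame.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let the $u_a$ have finite support. By homogeneity we may assume
$\norm{u_a}_\sigma=1$ for all $a$. Then \eqref{multi} follows from \eqref{tame}
and the polarization formula
\[
\tilde X_Q(u_1,\dots,u_p)=\frac1{2^pp!}\sum_{e\in\{\pm1\}^p}
e_1\cdots e_p\,X_Q(e_1u_1+\dots+e_pu_p).
\]
Hence $X_Q$ and $Q(z)=\varpi(X_Q(z),z)/(p+1)$ extend to continuous polynomial
maps on $\cP_s$. The identity $dQ=\varpi(X_Q,\cdot)$ persists by density.

(ii) Let $Q$ and $Q'$ have degrees $p+1$ and $p'+1$, and let $\sigma$ be the
larger of their indices. Then
\[
X_{\{Q,Q'\}}(z)=p\,\tilde X_Q(X_{Q'}(z),z,\dots,z)
-p'\tilde X_{Q'}(X_Q(z),z,\dots,z).
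\]
Apply \eqref{multi}, and then \eqref{tame} at the regularities $s$ and $\sigma$.
\end{proof}

The next proposition shows that the polynomials admitted in \cite{GIP} are tame.
It serves only to recover the abstract theorems of that paper, and plays no role
in the proof of Theorem \ref{main}. If $n_1\ge n_2\ge n_3$ are the three largest
levels in $j$, put
\[
A(j)=\frac{\sqrt{n_2n_3}}{\sqrt{n_2n_3}+n_1-n_2}.
\]

\begin{proposition}\label{compare}
Assume that $\sum_{l\in\cZ}|l|^{-2b}<\infty$ for some $b>0$. Let $Q$ be a
polynomial that belongs to $\cH^{\rho}$ for one value of $\rho$. Suppose that,
for some $\nu\ge0$ and every $N\ge1$,
\begin{equation}\label{coef}
|a_j|\le c_N\,\mu(j)^\nu A(j)^N .
\end{equation}
Then $Q$ is tame, with index $\sigma=\max(\rho+1,\nu+3b)$.
\end{proposition}

\begin{proof}
Let $s\ge\sigma$ and let $z$ have finite support. As in paradifferential
calculus, we write $X_Q(z)$ as a telescoping sum. The difference
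$Y_K=X_Q(\Pi_{2K}z)-X_Q(\Pi_Kz)$ collects the terms of \eqref{XQ} whose largest
input level lies in $[K,2K)$, and
\[
X_Q(z)=Y'+Y'',\qquad Y'=\sum_K\Pi_{4K}Y_K,\qquad Y''=\sum_K(1-\Pi_{4K})Y_K .
\]
Since $\tilde X_Q$ is bounded on $\cP_\rho$, we have
$\norm{Y_K}_\rho\le C\norm{(\Pi_{2K}-\Pi_K)z}_\rho\norm z_\rho^{p-1}$.
Moreover $\sum_{K>|l|/4}(|l|/K)^{2(s-\rho)}$ is bounded uniformly in $l$. The
Cauchy--Schwarz inequality in each component $l$ therefore gives
\[
\norm{Y'}_s^2\le C\sum_KK^{2(s-\rho)}\norm{Y_K}_\rho^2
\le C\norm z_s^2\norm z_\rho^{2(p-1)}.
\]

In a term of $Y''$, order the inputs so that $|j_1|\ge\dots\ge|j_p|$. Then
$|j_0|>2|j_1|$, so $\mu(j)=|j_2|$ and $A(j)\le2\sqrt{|j_1||j_2|}/|j_0|$. In
particular $A(j)\le2|j_1|/|j_0|$ and $A(j)^2\le2|j_2|/|j_0|$. By \eqref{coef}
with $N\ge(s-b)+4b$,
\[
|a_j|\le C|j_0|^{-s-b}|j_1|^{s-b}|j_2|^{\nu+2b}.
\]
Since $\sum_l|l|^{t-b}|z_l|\le C\norm z_t$ for all $t\ge0$, we obtain
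\[
|j_0|^s|Y''_{-j_0}|\le C|j_0|^{-b}\norm z_s\norm z_{\nu+3b}^{p-1},
\]
and the right-hand side is square summable in $j_0$.
\end{proof}

We finish with the standard properties of Lie transforms.

\begin{proposition}\label{lie}
Let $\chi$ be a tame polynomial, let $\Phi^t$ be the flow of $X_\chi$, and write
$\ad F=\{F,\chi\}$.
\begin{itemize}
\item[(i)] For $s$ large and $|t|\le1$, the map $\Phi^t$ is an analytic
canonical diffeomorphism near $0$ in $\cP_s$. It preserves real points and
satisfies $\norm{\Phi^t(z)-z}_s\le C\norm z_s^2$. The flows obtained for
different $s$ agree on their common domain.
\item[(ii)] If $F$ is a tame Hamiltonian, so are $F\circ\Phi^1$ and
$\int_0^1F\circ\Phi^t\,dt$. The Taylor series of $F\circ\Phi^t$ is obtained by
applying $\sum_{l\ge0}\frac{t^l}{l!}\ad^l$ to that of $F$.
\end{itemize}
\end{proposition}

\begin{proof}
For $s$ large, $X_\chi$ is a continuous polynomial Hamiltonian vector field on
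$\cP_s$. It is real at real points and is $O(\norm z_s^2)$. Thus (i) follows
from the Cauchy--Lipschitz theorem.

The function $F\circ\Phi^t$ and its vector field
$(D\Phi^t)^{-1}X_F\circ\Phi^t$ are jointly smooth in $(t,z)$. Hence both
functions in (ii) belong to $\cH^s$ for $s$ large. To find their Taylor series
it suffices, by (i), to treat the case where $F$ is a polynomial. We then have
$\frac{d^l}{dt^l}F\circ\Phi^t=(\ad^lF)\circ\Phi^t$, and $\ad$ raises the degree
by $\deg\chi-2\ge1$. Taylor's formula in $t$ gives the stated series, with
finitely many terms in each degree. These terms are tame by
Proposition \ref{basic}.
\end{proof}

\subsection{The normal form theorem}

The following lemma is the heart of the proof.

\begin{lemma}\label{homo}
Let $\omega$ be non-resonant and let $Q$ be a tame polynomial. There are tame
polynomials $\chi$ and $Z$ of the same degree as $Q$, with $Z$ in normal form,
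such that
\begin{equation}\label{homeq}
\{H_0,\chi\}+Q=Z
\end{equation}
on $\cP_s$ for all large $s$.
\end{lemma}

\begin{proof}
Let $Q$ have degree $p+1$ and index $\sigma$, and let $\gamma,\delta$ be given
by Definition \ref{NR}. Set
\[
Z=\sum_{j\text{ paired}}a_jz_{j_0}\cdots z_{j_p},\qquad
\chi=\sum_{j\text{ not paired}}\frac{i\,a_j}{\Omega(j)}z_{j_0}\cdots z_{j_p}.
\]
Both satisfy the reality condition, because $\Omega(-j)=-\Omega(j)$. The
operator $\{H_0,\cdot\}$ multiplies $z_{j_0}\cdots z_{j_p}$ by $i\Omega(j)$, so
\eqref{homeq} holds for finitely supported $z$. We show that $Z$ and $\chi$ are
tame with index $\sigma'=\sigma+\delta+1$. Equation \eqref{homeq} then extends
by density. Let $s\ge\sigma'$ and let $z$ have finite support.

\smallskip
\emph{Step 1: the gain.} Let $X_Q^K$ be the part of \eqref{XQ} in which the
second largest input level lies in $[K,2K)$. Define $X_Z^K$ and $X_\chi^K$ in
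the same way. Write
\[
z=u+v+w,\qquad u=\Pi_Kz,\quad v=(\Pi_{2K}-\Pi_K)z,\quad w=(1-\Pi_{2K})z,
\]
and expand $\tilde X_Q(z,\dots,z)$ into $3^p$ terms. Then $X_Q^K(z)$ is the sum
of those terms in which at most one argument is $w$ and at least two arguments
are $v$ or $w$. Apply \eqref{multi} to such a term. In each product on the
right-hand side, at least one factor is $\norm v_\sigma$ or $\norm w_\sigma$,
and both are at most $K^{-\delta-1}\norm z_{\sigma'}$. Hence
\begin{equation}\label{gain}
\norm{X_Q^K(z)}_s\le CK^{-\delta-1}\norm z_s\norm z_{\sigma'}^{p-1}.
\end{equation}

\smallskip
\emph{Step 2: the division.} Fix $\theta\in C_c^\infty((-1,1))$ equal to $1$
near $0$. There are $f,h\in L^1(\R)$ such that, for all $x\in\R$,
\[
\int_\R f(t)e^{-itx}\,dt=\theta(x),\qquad
\int_\R h(t)e^{-itx}\,dt=i\,\frac{1-\theta(x)}x ,
\]
where the last expression is $0$ at $x=0$. Indeed, both right-hand sides are
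continuous and belong to $H^1(\R)$. Their inverse Fourier transforms therefore
lie in $L^2((1+t^2)dt)\subset L^1(\R)$.

In a term of $X_Q^K$, at most two of the levels $|j_0|,\dots,|j_p|$ reach $2K$,
so $\mu(j)<2K$. Thus either $j$ is paired and $\Omega(j)=0$, or
\[
|\Omega(j)|\ge\kappa:=\gamma(2K)^{-\delta}.
\]
Replacing $X_Q^K(z)$ by $U_{-t}X_Q^K(U_tz)$ multiplies the term of index $j$ by
$e^{-it\Omega(j)}$. Each component being a finite sum, we obtain, component by
component,
\begin{align*}
X_Z^K(z)&=\int_\R f(t)\,U_{-t/\kappa}X_Q^K(U_{t/\kappa}z)\,dt,\\
X_\chi^K(z)&=\frac1\kappa\int_\R h(t)\,U_{-t/\kappa}X_Q^K(U_{t/\kappa}z)\,dt.
\end{align*}
The maps $U_t$ preserve all the norms. Minkowski's inequality and \eqref{gain}
therefore yield
\[
\norm{X_Z^K(z)}_s+\norm{X_\chi^K(z)}_s\le CK^{-1}\norm z_s\norm z_{\sigma'}^{p-1}.
\]
Summing over $K=1,2,4,\dots$ gives \eqref{tame} for $Z$ and $\chi$.
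\end{proof}

\begin{theorem}\label{birk}
Let $\omega$ be non-resonant, let $P$ be a tame Hamiltonian and let $r\ge3$.
There are $s_0$ and a map $\tau$, defined near $0$ in $\cP_{s_0}$ and preserving
real points, with the following properties. For every $s\ge s_0$, the map $\tau$
restricts to an analytic canonical diffeomorphism $\mathcal V_s\to\mathcal U_s$
between neighborhoods of $0$ in $\cP_s$, and
\[
(H_0+P)\circ\tau=H_0+Z+R,
\]
where
\begin{itemize}
\item[(a)] $Z\in\cH^s$ has degree at most $r$ and is in normal form. Hence
$\{Z,J_n\}=0$ for all $n$, and in the simple case $Z$ is a function of the
actions;
\item[(b)] $R\in\cH^s$ and $\norm{X_R(z)}_s\le C_s\norm z_s^r$ on $\mathcal V_s$;
\item[(c)] $\norm{\tau(z)-z}_s\le C_s\norm z_s^2$ on $\mathcal V_s$, and the same
bound holds for $\tau^{-1}$ on $\mathcal U_s$.
\end{itemize}
\end{theorem}

\begin{proof}
For $q=3,\dots,r+1$ we construct a composition $\tau_q$ of Lie transforms such
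that $(H_0+P)\circ\tau_q=H_0+P^{(q)}$, where $P^{(q)}$ is a tame Hamiltonian
whose Taylor polynomials of degree less than $q$ are in normal form. We start
with $\tau_3=\mathrm{id}$.

Given $\tau_q$, let $Q$ be the Taylor polynomial of degree $q$ of $P^{(q)}$. Let
$\chi$ and $Z_q$ be given by Lemma \ref{homo}, let $\Phi^t$ be the flow of
$X_\chi$, and put $\tau_{q+1}=\tau_q\circ\Phi^1$. For $s$ large, $H_0$ is smooth
on $\cP_s$, and \eqref{homeq} gives
$\frac d{dt}H_0\circ\Phi^t=(Z_q-Q)\circ\Phi^t$. Therefore
\[
P^{(q+1)}=P^{(q)}\circ\Phi^1+\int_0^1(Z_q-Q)\circ\Phi^t\,dt .
\]
By Proposition \ref{lie}, this is a tame Hamiltonian. All the brackets with
$\chi$ in its Taylor series have degree at least $q+1$. Up to degree $q$, that
series thus agrees with the series of $P^{(q)}+Z_q-Q$, which is in normal form.
This completes the induction.

Take $\tau=\tau_{r+1}$, let $Z$ be the Taylor expansion of $P^{(r+1)}$ up to
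degree $r$, and let $R=P^{(r+1)}-Z$. The construction does not depend on $s$.
Each of its finitely many steps is valid for all large $s$, which determines
$s_0$. Assertion (a) has been proved, (b) is Taylor's formula for $X_R$, and (c)
follows from Proposition \ref{lie}(i).
\end{proof}

\begin{remark}\label{contains}
Theorem 2.23 of \cite{GIP} asserts these conclusions in the simple case, under
three hypotheses besides the polynomial growth of $\omega$.
\begin{itemize}
\item $P$ vanishes to order $3$ and belongs to $\cH^s$ for all large $s$.
\item The Taylor coefficients of $P$ satisfy \eqref{coef} with an additional
factor $n_1^{-\beta}$, $\beta>0$, on the right-hand side.
\item $\omega$ satisfies Definition \ref{NR} with the larger lower bound
$\gamma(1+n_1-n_2)\mu(j)^{-\delta}$.
\end{itemize}
By Proposition \ref{compare} with $b=1$, such a $P$ is a tame Hamiltonian. So
that theorem is a special case of Theorem \ref{birk}, and neither $\beta>0$ nor
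the factor $1+n_1-n_2$ is needed. Taking $b=d$ gives the multidimensional
version \cite[Theorem 3.9]{GIP} in the same way.
\end{remark}

\section{Dynamical consequences}\label{sec:dyn}

\subsection{The nonlinear harmonic oscillator in any dimension}

Let $(\phi_j)_{j\in\cN}$ be a real orthonormal basis of $L^2(\R^d)$ made of
eigenfunctions of $T$. Define the levels by $T\phi_j=\lambda_{|j|}\phi_j$. From
now on $\cP_s=\cP_s(\R)$. We identify $z\in\cP_s$ with
$\psi=\sum_{j\in\cN}z_j\phi_j\in\tH^{2s}$, so that
\begin{equation}\label{norms}
\norm\psi_{\tH^{2s}}^2=\sum_{n\ge1}\lambda_n^{2s}J_n(z)\asymp\norm z_s^2 .
\end{equation}
Equation \eqref{nls} becomes $\dot z=X_H(z)$, with
\[
H=H_0+P,\qquad\omega_n=\lambda_n+m_n,\qquad P=\int_{\R^d}G(\psi(x))\,dx .
\]
We check the two hypotheses of Theorem \ref{birk}. The first is proved by a
standard type of argument (compare \cite{Bo,BG,Gre}), which we give in full.

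\begin{proposition}\label{generic}
There is a set $F_k\subset\mathcal W_k$ of probability one such that $\omega$ is
non-resonant for all $m\in F_k$.
\end{proposition}

\begin{proof}
We use only that the $m_n$ are independent, and that $m_n$ is uniform on a
subinterval of $[-\frac1{2n},\frac1{2n}]$ of length at least $(dn)^{-k}$. It
suffices to treat one value of $p$. Call a sum
\[
S=\pm\omega_{n_1}\pm\dots\pm\omega_{n_\ell},\qquad
n_1\ge\dots\ge n_\ell,\quad1\le\ell\le p+1,
\]
\emph{reduced} if equal levels carry equal signs.

The variable $m_{n_1}$ enters a reduced sum with a non-zero integer coefficient
$c$. For any real $y$, the set of $x\in[-\frac12,\frac12]$ such that
$\dist(cx+y,\Z)\le\eta$ has measure at most $2\eta$. So the event
$\dist(S,\Z)\le\eta$ has probability at most $2\eta(dn_1)^k$. In particular,
almost surely no reduced sum is an integer. There are $O(n^p)$ reduced sums with
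$n_1=n$. Take $\eta=n_1^{-\alpha}$ with $\alpha=k+p+2$. By the Borel--Cantelli
lemma, for almost every $m$ there is $\gamma_0>0$ such that
\begin{equation}\label{weak}
\dist(S,\Z)\ge\gamma_0n_1^{-\alpha}\qquad\text{for every reduced sum }S.
\end{equation}

Fix such an $m$, and let $j\in\cZ^{p+1}$ be not paired. After cancelling
opposite terms, $\Omega(j)$ becomes a reduced sum $S$. If $\ell\le2$, then
$|S|\ge\frac12$, because $\omega_1\ge\frac12$ and $\omega_{n+1}-\omega_n\ge1$.

If $\ell\ge3$, then $n_3\le\mu(j)$. Let $a$ be the largest element of
$\{1,2,3\}$ such that
\[
a=1\qquad\text{or}\qquad n_{a-1}\ge2\gamma_0^{-1}n_a^\alpha .
\]
By \eqref{weak}, the tail $\pm\omega_{n_a}\pm\dots\pm\omega_{n_\ell}$ is at
distance at least $\gamma_0n_a^{-\alpha}$ from $\Z$. There are at most two other
terms in $S$, and each is within $\frac14\gamma_0n_a^{-\alpha}$ of an integer.
Hence $|S|\ge\frac12\gamma_0n_a^{-\alpha}$. The maximality of $a$ gives
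$n_a\le Cn_3^{\alpha^2}$, so Definition \ref{NR} holds with $\delta=\alpha^3$.
\end{proof}

For the second hypothesis we need three classical facts. See
\cite[Proposition 1.6.6]{Hel} and \cite[\S25]{Shu} for the first, and
\cite[Chapters 4 and 5]{RS} for the other two. Let $s>d/2$, so that
$H^s=H^s(\R^d,\C)$ embeds in $L^\infty$.
\begin{itemize}
\item[(S1)] $\norm u_{\tH^s}\asymp\norm u_{H^s}+\norm{\langle x\rangle^su}_{L^2}$.
\item[(S2)] $\norm{uv}_{H^s}\le
C(\norm u_{H^s}\norm v_{L^\infty}+\norm u_{L^\infty}\norm v_{H^s})$.
\item[(S3)] If $f\in C^\infty(\R^2,\C)$ and $f(0)=0$, then $u\mapsto f(u)$ is a
smooth map of the real Banach space $H^s$ into itself.
\end{itemize}

\begin{lemma}\label{Ptame}
$P$ is a tame Hamiltonian.
\end{lemma}

\begin{proof}
Only small values of $\psi$ matter, so we may assume $G\in C_c^\infty(\R^2)$.
Then $P$ is differentiable on $L^2$, and $X_P$ is the map
$\psi\mapsto-i\partial_{\bar\zeta}G(\psi)$. For $s>d/2$, (S1) and (S2) give
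\begin{equation}\label{moser}
\norm{uv}_{\tH^s}\le
C(\norm u_{\tH^s}\norm v_{L^\infty}+\norm u_{L^\infty}\norm v_{H^s}).
\end{equation}
Since $\partial_{\bar\zeta}G$ vanishes to second order at $0$, it can be written
$\zeta f_1(\zeta)+\bar\zeta f_2(\zeta)$, with $f_1,f_2$ smooth and zero at $0$.
By (S3) and \eqref{moser}, $X_P$ is smooth from $\tH^s$ to itself. As
$dP=\varpi(X_P,\cdot)$, the function $P$ is smooth as well.

The Taylor polynomial of degree $p$ of $X_P$ is a linear combination of the maps
$\psi\mapsto\psi^a\bar\psi^{p-a}$, and it vanishes for $p<2$. By \eqref{moser}
and induction on $p$,
\[
\norm{\psi^a\bar\psi^{p-a}}_{\tH^s}\le C\norm\psi_{\tH^s}\norm\psi_{L^\infty}^{p-1}.
\]
By \eqref{norms} and the Sobolev embedding, this gives \eqref{tame} with any
index $\sigma>d/4$.
\end{proof}

\subsection{Long time stability}

The following statement contains Theorem \ref{main}, after renaming $2s$ as $s$.

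\begin{theorem}\label{dyn}
Let $m\in F_k$ and let $r\ge1$ be an integer. For every large enough $s$ there
are $\e_0,C>0$ with the following property. If
$\norm{\psi_0}_{\tH^{2s}}\le\e<\e_0$, then \eqref{nls} has a unique solution in
$C^0(I,\tH^{2s})\cap C^1(I,\tH^{2s-2})$, where $I=[-\e^{-r},\e^{-r}]$. For all
$t\in I$,
\begin{itemize}
\item[(i)] $\norm{\psi(t)}_{\tH^{2s}}\le2\e$;
\item[(ii)] $\sum_{n\ge1}n^{2s}|J_n(\psi(t))-J_n(\psi_0)|\le C\e^3$;
\item[(iii)] when $d=1$, $\psi(t)$ lies within $C\e^{r+1/2}$, in $\tH^{2s}$, of a
torus that does not depend on $t$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Theorem \ref{birk} at order $3r$, and take $s\ge\max(s_0,1)+1$. The group
$U_t$ is strongly continuous and isometric on $\cP_s$, and $X_P$ is Lipschitz on
a fixed ball around $0$. Duhamel's formula and the contraction principle give a
unique local solution $z$, which is continuous in $\cP_s$ and $C^1$ in
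$\cP_{s-1}$. For $\e_0$ small, it can be continued as long as (i) holds.

Consider a subinterval of $I$, containing $0$, on which (i) holds, and put
$w=\tau^{-1}(z)$. Then $w$ is continuous in $\cP_s$ and $C^1$ in $\cP_{s-1}$,
and $\norm w_s\le C\e$. Since $\tau$ is canonical on $\cP_{s-1}$, we have for
every $v\in\cP_{s-1}$
\[
\varpi(\dot w,v)=\varpi(\dot z,D\tau(w)v)=dH(z)D\tau(w)v=d(H\circ\tau)(w)v.
\]
In other words, $\dot w=X_{H_0}(w)+X_Z(w)+X_R(w)$. Both $H_0$ and $Z$ commute
with $J_n$, so the Cauchy--Schwarz inequality gives
\[
\sum_nn^{2s}\Big|\frac d{dt}J_n(w)\Big|
=\sum_nn^{2s}|dJ_n(w)X_R(w)|\le\norm w_s\norm{X_R(w)}_s\le C\e^{3r+1}.
\]
Integrating over a time at most $\e^{-r}$, we get
\begin{equation}\label{drift}
\sum_nn^{2s}|J_n(w(t))-J_n(w(0))|\le C\e^{2r+1}.
\end{equation}
On the other hand, by Theorem \ref{birk}(c),
\[
\sum_nn^{2s}|J_n(z)-J_n(w)|\le(\norm z_s+\norm w_s)\norm{z-w}_s\le C\e^3 .
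\]
This proves (ii) on the subinterval. By \eqref{norms}, it follows that
$\norm{\psi(t)}_{\tH^{2s}}^2\le\e^2+C\e^3\le2\e^2$ there, provided $\e_0$ is
small. This improves on (i) strictly. By continuity, the solution exists on all
of $I$ and satisfies (i) and (ii).

Finally, let $d=1$, and let $\mathbb T\subset\cP_s$ be the torus on which
$J_n=J_n(w(0))$ for all $n$. Since $(\sqrt a-\sqrt b)^2\le|a-b|$ for $a,b\ge0$,
estimate \eqref{drift} shows that $w(t)$ is within $C\e^{r+1/2}$ of $\mathbb T$.
The map $\tau$ is Lipschitz near $0$, so (iii) holds for the torus
$\tau(\mathbb T)$.
\end{proof}

\begin{thebibliography}{BDGS07}

\bibitem[Bam03]{Bam} D.~Bambusi, \emph{Birkhoff normal form for some nonlinear
PDEs}, Comm. Math. Phys. \textbf{234} (2003), 253--285.

\bibitem[BBGI25]{BBGI} D.~Bambusi, J.~Bernier, B.~Gr\'ebert and R.~Imekraz,
\emph{Almost global existence for Hamiltonian PDEs on compact manifolds},
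arXiv:2502.17969.

\bibitem[BDGS07]{BDGS} D.~Bambusi, J.-M.~Delort, B.~Gr\'ebert and J.~Szeftel,
\emph{Almost global existence for Hamiltonian semilinear Klein--Gordon equations
with small Cauchy data on Zoll manifolds}, Comm. Pure Appl. Math. \textbf{60}
(2007), 1665--1690.

\bibitem[BG06]{BG} D.~Bambusi and B.~Gr\'ebert, \emph{Birkhoff normal form for
partial differential equations with tame modulus}, Duke Math. J. \textbf{135}
(2006), 507--567.

\bibitem[BDM83]{BDM} R.~Bhatia, C.~Davis and A.~McIntosh, \emph{Perturbation of
spectral subspaces and solution of linear operator equations}, Linear Algebra
Appl. \textbf{52/53} (1983), 45--67.

\bibitem[Boh35]{Bohr} H.~Bohr, \emph{Ein allgemeiner Satz \"uber die Integration
eines trigonometrischen Polynoms}, Prace Mat.-Fiz. \textbf{43} (1935), 273--288.

\bibitem[Bou96]{Bo} J.~Bourgain, \emph{Construction of approximative and almost
periodic solutions of perturbed linear Schr\"odinger and wave equations}, Geom.
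Funct. Anal. \textbf{6} (1996), 201--230.

\bibitem[Gr\'e07]{Gre} B.~Gr\'ebert, \emph{Birkhoff normal form and Hamiltonian
PDEs}, S\'emin. Congr. \textbf{15}, Soc. Math. France, 2007, 1--46.

\bibitem[GIP09]{GIP} B.~Gr\'ebert, R.~Imekraz and \'E.~Paturel, \emph{Normal
forms for semilinear quantum harmonic oscillators}, Comm. Math. Phys.
\textbf{291} (2009), 763--798; arXiv:0808.0995.

\bibitem[Hel84]{Hel} B.~Helffer, \emph{Th\'eorie spectrale pour des op\'erateurs
globalement elliptiques}, Ast\'erisque \textbf{112}, 1984.

\bibitem[LX24]{LX} J.~Liu and D.~Xiang, \emph{A Birkhoff normal form theorem for
partial differential equations on torus}, arXiv:2411.13312.

\bibitem[RS96]{RS} T.~Runst and W.~Sickel, \emph{Sobolev spaces of fractional
order, Nemytskij operators, and nonlinear partial differential equations},
de Gruyter, 1996.

\bibitem[Shu01]{Shu} M.~A.~Shubin, \emph{Pseudodifferential operators and
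spectral theory}, 2nd ed., Springer, 2001.

\bibitem[SLD26]{SLD} M.~Sun, X.~Li and Y.~Dong, \emph{Long-time stability of
nonlinear Klein--Gordon equations on compact manifolds with boundary},
arXiv:2612.50376.

\end{thebibliography}

\end{document}
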